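\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal M}
\newcommand{\Py}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Mean-field behaviour and speedup\\ of large concurrent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The speedup of a concurrent system is the number of actions per unit of parallel time along a uniformly random infinite trajectory. We determine its growth exponent when the dependence graph is a high-dimensional torus with $V$ letters. The speedup is $V^{1/3}$ up to logarithmic factors, whereas a random sequential scheduler achieves order~$V$.

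The proof rests on an analysis of the M\"obius polynomial near its smallest root. We show that the growth series of pyramids has a square-root singularity on $\ZZ^d$ for large~$d$, and on finite thickenings of $\ZZ^d$ for every $d>6$. For these graphs, this proves the predicted mean-field value of the Yang--Lee edge exponent of the hard-core lattice gas. It also gives the mean-field exponent of directed animals in high dimension. The main tool is a representation of pyramids by a self-repelling walk, which admits a lace expansion.
\end{abstract}

\section{Introduction}

This paper studies the uniform measure of a concurrent system when the system is large. Abbes and Jug\'e~\cite{AJ} proved that a finite irreducible concurrent system has a unique uniform measure, and that almost all of its infinite trajectories have the same speedup. Our goal is to find how this speedup grows with the size of the system.

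We begin with background on traces and pyramids. We then prove an infrared bound for pyramids, use it to identify the singularity of their growth series, and derive the speedup. The last section contains examples.

\paragraph{Motivations and framework.}
In a distributed system with $V$ actions, each action typically conflicts with only a few others. Its executions are the elements of a trace monoid with a sparse dependence graph. The formula of~\cite{AJ} expresses the speedup through the stationary law of a Markov chain on cliques, and Krob, Mairesse and Michos~\cite{KMM} had earlier computed average heights by transfer matrices. The number of cliques is exponential in~$V$. Neither approach shows whether a uniform trajectory keeps a positive fraction of the system busy.

We take tori as dependence graphs. The answer is then governed by the M\"obius polynomial near its smallest root, and so by a well-known critical phenomenon.

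\paragraph{The root of the M\"obius polynomial.}
The M\"obius polynomial is the partition function of the hard-core gas at negative fugacity. Its smallest root is the radius of convergence of the Mayer series, and also Shearer's threshold for the Lov\'asz local lemma~\cite{SS}. On $\ZZ^d$, the singularity at this point is expected to be universal and to coincide with the Yang--Lee edge singularity~\cite{LF,PF}. Fisher's field theory~\cite{Fis} predicts that above six dimensions the density has a square-root singularity. The corresponding prediction for directed animals is found in~\cite{DL,Car}.

The exponent is known in dimension one, and for hard hexagons in dimension two~\cite{Bax,Dhar}. Brydges and Imbrie~\cite{BI} related continuum repulsive gases to branched polymers in two more dimensions. Hara and Slade~\cite{HS} proved mean-field behaviour for undirected lattice trees and animals, which are different models from ours. We know of no earlier proof of the prediction for the hard-core gas in any dimension $d\ge3$.

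\paragraph{Contributions and outline of the paper.}
Our results hold on the graphs $\ZZ^d\times(\ZZ/3\ZZ)^{n-d}$ and on their periodic versions, for $d\ge7$ and $n\ge n_0$, where $n_0$ is an absolute constant. This covers $\ZZ^d$ itself for $d\ge n_0$, and a graph at bounded distance from $\ZZ^d$ for every $d>6$.

Section~\ref{s:pyr} sets up the combinatorics. In Section~\ref{s:ir} we write the two-point function of pyramids as a sum over walks. The walk repels itself, and the range of the repulsion is controlled by the two-point function itself. A lace expansion then gives an infrared bound (Theorem~\ref{t:ir}).

Section~\ref{s:sing} treats the growth series $P(\lambda)$ of pyramids on the infinite graph. We prove (Theorem~\ref{t:main}) that at its radius of convergence $\lambda_c$,
\[
P(\lambda_c)-P(\lambda)\asymp\sqrt{\lambda_c-\lambda}\,.
\]
A critical pyramid has at least $j$ pieces with probability of order $j^{-1/2}$, and height at least $t$ with probability of order $1/t$. The pressure of the hard-core gas has singular exponent $3/2$ (Corollary~\ref{c:gas}).

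In Section~\ref{s:speed} we prove (Theorem~\ref{t:speed}) that the speedup $s$ of a torus with $V$ letters satisfies
\[
c_n\,V^{1/3}/\log V\le s\le C_n\,V^{1/3}(\log V)^2.
\]
Section~\ref{s:ex} compares this with sequential scheduling, and transfers the results to the dining philosophers systems of~\cite{AJ} and to directed animals.

Several tools are borrowed. Recursion~\eqref{e:rec} is a continuous form of the classical recursion for the hard-core gas~\cite{SS,Wei,HSV}, in the spirit of~\cite{MP}. The lace expansion is due to Brydges and Spencer~\cite{BS}, and Helmuth~\cite{Hel} applied it to another walk with weights related to heaps. The bootstrap on a torus follows~\cite{BCHSS,Sla}. Our differential inequality is modelled on~\cite{AN}, and our upper bound on heights on~\cite{KN}. The new steps are the interaction bound of Lemma~\ref{l:walk}, which makes these methods available, and the arguments of Section~\ref{s:speed}.

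We do not evaluate $n_0$, and the graphs $\ZZ^d$ with $7\le d<n_0$ remain open. Our estimates on sizes concern tails, not individual coefficients. We do not remove the logarithms from the speedup.

\section{Trace monoids and pyramids}\label{s:pyr}

\subsection{Trace monoids (\cite{CF,Vie,AM,AJ})}

\paragraph{Traces and heaps.}
Let $\Sigma$ be the vertex set of a connected graph of bounded degree, the \emph{dependence graph}. Write $N[a]$ for the set formed by $a$ and its neighbours, and $N[B]=\bigcup_{a\in B}N[a]$. The trace monoid is
\[
\M=\langle\Sigma\mid ab=ba\text{ whenever }b\notin N[a]\rangle .
\]
A trace $x$ is viewed as a heap, that is, a finite poset of \emph{pieces} labelled by letters. The order is generated by the order of occurrence of equal or adjacent letters. We write $|x|$ for the number of pieces, and $|x|_B$ for the number of pieces labelled in~$B$.

The \emph{level} of a piece is the largest number of pieces in a chain that ends at it. The pieces of level $j$ form a \emph{clique} $\gamma_j(x)$, meaning a set of distinct commuting letters. The largest level is the \emph{height} $\tau(x)$. A sequence of cliques is the sequence of levels of a trace exactly when $\gamma_{j+1}\subseteq N[\gamma_j]$ for all~$j$.

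Let $|x|_{\le t}$ be the number of pieces of level at most~$t$. Stacking $y$ on $x$ can only raise the pieces of~$y$, so $|xy|_{\le t}\le|x|_{\le t}+|y|_{\le t}$.

\paragraph{Valuations and the M\"obius polynomial.}
A valuation is a family of weights $\ell=(\ell_a)_{a\in\Sigma}$, extended multiplicatively to~$\M$. The constant valuation of weight $\lambda$ is denoted by~$\lambda$. For finite~$\Sigma$,
\[
Z(\ell)=\sum_{x\in\M}\ell(x)=\frac1{\mu(\ell)},\qquad \mu(\ell)=\sum_{\gamma\text{ clique}}(-1)^{|\gamma|}\ell(\gamma).
\]
The M\"obius polynomial $\mu(\lambda)$ has a root of smallest modulus $\rho\in(0,1]$. On a finite alphabet we only use valuations with all weights less than~$\rho$, so that $Z(\ell)<\infty$.

\paragraph{Uniform measure and speedup.}
For finite $\Sigma$, the \emph{uniform measure} $\nu$ is the probability measure on infinite traces under which each trace $x$ is a prefix with probability $\rho^{|x|}$~\cite{AM}. Let $Y_T=\gamma_1\cdots\gamma_T$ be the product of the first $T$ levels. By the strong law of large numbers of~\cite[\S5]{AJ}, the ratio $|Y_T|/T$ converges $\nu$-almost surely to a constant~$s$, the \emph{speedup}. The ratio is bounded, so it also converges in mean.

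\subsection{Pyramids}

\paragraph{The pointing bijection.}
Let $\M_B$ be the set of traces whose minimal pieces are all labelled in $B\subseteq\Sigma$. A \emph{pyramid} is a trace with exactly one minimal piece, its \emph{base}. The pyramids with base $a$ form the set $\Py_a=a\M_{N[a]}$, and we put $\Py_B=\bigcup_{a\in B}\Py_a$. Define
\[
Q_a(\ell)=\sum_{x\in\M_{N[a]}}\ell(x),\qquad P_a(\ell)=\sum_{p\in\Py_a}\ell(p)=\ell_aQ_a(\ell).
\]

Mark a piece of a trace~$x$. Together with the pieces above it, it forms a pyramid $p$, its \emph{cone}, and $x=x'p$ for a unique~$x'$. This \emph{pointing bijection}~\cite{Vie} maps traces with a marked piece labelled $a$ onto $\M\times\Py_a$. For finite $\Sigma$ it gives $P_a=\ell_a\partial_a\log Z$.

For $u\in[0,1]$, let $\ell^{B,u}$ be obtained from $\ell$ by multiplying the weights of the letters of $B$ by~$u$. We abbreviate $\ell^{N[a],u}$ to $\ell^{a,u}$.

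\begin{lemma}\label{l:poisson}
Let $\Sigma$ be finite and $B\subseteq\Sigma$. Then
\begin{equation}\label{e:log}
\log\sum_{x\in\M_B}\ell(x)=\sum_{p\in\Py_B}\frac{\ell(p)}{|p|_B}=\log Z(\ell)-\log Z(\ell^{B,0}).
\end{equation}
If $f=\theta|\cdot|_{\le t}$ with $\theta\ge0$, then
\begin{equation}\label{e:poisson}
\log\frac{\sum_{x\in\M_B}\ell(x)e^{f(x)}}{\sum_{x\in\M_B}\ell(x)}\le\sum_{p\in\Py_B}\frac{\ell(p)}{|p|_B}\bigl(e^{f(p)}-1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ is bounded and subadditive. Let $\Phi(u)=\sum_{x\in\M_B}\ell^{B,u}(x)e^{f(x)}$, so that $\Phi(0)=1$. The pointing bijection maps the traces of $\M_B$ with a marked piece labelled in $B$ onto $\M_B\times\Py_B$. Hence
\[
u\,\frac{d}{du}\log\Phi(u)\le\sum_{p\in\Py_B}\ell(p)\,u^{|p|_B}e^{f(p)},
\]
with equality when $f=0$. Integrating against $du/u$ gives the first equality of~\eqref{e:log}, and then~\eqref{e:poisson}. When $f=0$, the right-hand side above is also $u\frac d{du}\log Z(\ell^{B,u})$. This gives the second equality.
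\end{proof}

Taking $B=N[a]$ and writing $1/|p|_B$ as an integral, we obtain
\begin{equation}\label{e:rec}
\log Q_a(\ell)=\sum_{b\in N[a]}\int_0^1\ell_b\,Q_b(\ell^{a,u})\,du.
\end{equation}
In particular, $\log Q_a$ is a power series with non-negative coefficients.

\paragraph{Boltzmann pyramids.}
When $P_a(\ell)<\infty$, the \emph{Boltzmann pyramid} with base $a$ equals $p\in\Py_a$ with probability $\ell(p)/P_a(\ell)$. The next lemma also holds for infinite alphabets.

\begin{lemma}\label{l:memory}
Condition a Boltzmann pyramid on its first $j$ levels, and choose a piece of level~$j$, with label~$b$. Its cone is then a Boltzmann pyramid with base~$b$.
\end{lemma}

\begin{proof}
The conditioned pyramid is $\gamma_1\cdots\gamma_{j-1}y$, where $y$ ranges over the traces with first level~$\gamma_j$. Write $y=y'p$, where $p$ is the cone. This is a bijection onto the pairs in which $y'$ has first level $\gamma_j\setminus\{b\}$ and no letter in $N[b]$, while $p\in\Py_b$ is arbitrary. Weights multiply.
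\end{proof}

\paragraph{The two-point function.}
Let $G_\ell(a,b)$ be the mean number of pieces labelled $b$ in the Boltzmann pyramid with base~$a$:
\[
G_\ell(a,b)=\mathbf 1_{a=b}+\ell_b\,\partial_b\log Q_a(\ell).
\]
This series has non-negative coefficients, so it is non-decreasing in~$\ell$. For finite $\Sigma$ and positive~$\ell$, the matrix $P_aG_\ell(a,b)$ is the covariance matrix of the letter counts of a trace with law $\ell(x)/Z(\ell)$. It is positive definite, because the empty trace and all single letters have positive probability.

\subsection{Grids}

Let $7\le d\le n$ and $L\ge3$. The \emph{infinite grid} and the \emph{finite grid} are the groups
\[
\Gamma=\ZZ^d\times(\ZZ/3\ZZ)^{n-d},\qquad\Gamma_L=(\ZZ/L\ZZ)^d\times(\ZZ/3\ZZ)^{n-d},
\]
in which $a$ is adjacent to $a\pm e_i$ for $1\le i\le n$. We put
\[
V=|\Gamma_L|,\qquad\Delta=|N[0]|=2n+1,\qquad\beta=\Delta^{-1/2},\qquad D=\Delta^{-1}\mathbf 1_{N[0]}.
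\]
\emph{From now on $n\ge n_0$, where $n_0$ is a sufficiently large absolute constant.} The letters $C$ and $c$ denote positive absolute constants that may change from line to line. The notation $f\asymp g$ means $cg\le f\le Cg$.

For a constant valuation $\lambda$ we write $P$, $Q$ and $G(b-a)$ for $P_a$, $Q_a$ and $G_\lambda(a,b)$. We write $p_j$ for the number of pyramids with base $0$ and $j$ pieces, and $\PP$, $\EE$ for the law of the Boltzmann pyramid and its expectation. A prime denotes the operator $\lambda\,d/d\lambda$. The \emph{susceptibility} is
\[
\chi=\EE|p|=(\log P)'=\sum_xG(x).
\]

On $\Gamma_L$ we have $\chi'=\operatorname{Var}|p|>0$. Moreover $\chi\to1$ as $\lambda\to0$, and $\chi\to\infty$ as $\lambda\to\rho$, since $VP=-\mu'/\mu$ is unbounded. As $V\ge3^n$, we can therefore define $\lambda_*<\rho$ by
\[
\chi(\lambda_*)=\chi_*,\qquad\text{where }\chi_*=(V/\Delta^2)^{1/3}>2.
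\]

We write $\delta$ for the unit of convolution, and $\hat f(k)=\sum_xf(x)\cos(k\cdot x)$ for the Fourier transform of an even function. The average over the dual group of $\Gamma_L$ is denoted by $\av{\cdot}$. Finally,
\[
\sigma(k)=1-\hat D(k),\qquad g(k)=\frac1{\chi^{-1}+\sigma(k)},\qquad H=D*G.
\]

\section{The infrared bound}\label{s:ir}

Throughout this section the dependence graph is a finite grid.

\begin{theorem}\label{t:ir}
For $0<\lambda\le\lambda_*$ we have $Q\le e^2$, $\lambda\Delta\le2$ and
\[
\hat G(k)\asymp g(k),\qquad\Delta\,\bigl((G-\delta)*(G-\delta)*H\bigr)(0)\le C\beta.
\]
Moreover $\lambda_*\Delta\ge1/16$.
\end{theorem}

The proof uses walks with marked steps. A \emph{walk} of length $|\omega|=m$ is a sequence $\omega=(a_0,u_0,a_1,\dots,u_{m-1},a_m)$ with $a_{i+1}\in N[a_i]$ and $u_i\in(0,1)$. Sums over walks include Lebesgue integration over the marks~$u_i$.

Given a positive valuation $\ell$, let $\ell^{[i,j)}$ be obtained from $\ell$ by multiplying the weights on $N[a_h]$ by $u_h$, for each $h$ with $i\le h<j$. For $0\le i<j\le m$, put
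\[
w_j^i=\ell^{[i,j-1)}_{a_j}\;Q_{a_j}\bigl(\ell^{[i,j)}\bigr),\qquad W_\ell(\omega)=\prod_{j=1}^mw_j^0,\qquad\ell^\omega=\ell^{[0,m)}.
\]
Thus $w_j^i$ is the weight of step $j$ when the walk remembers its past from time $i$ on. The weight $W_\ell$ is non-decreasing in~$\ell$. For a concatenation of two walks,
\begin{equation}\label{e:concat}
W_\ell(\omega\tilde\omega)=W_\ell(\omega)\,W_{\ell^\omega}(\tilde\omega)\le W_\ell(\omega)\,W_\ell(\tilde\omega).
\end{equation}
We write $W=W_\lambda$.

\begin{lemma}\label{l:walk}
We have $G_\ell(a,b)=\sum_{\omega:a\to b}W_\ell(\omega)$. For a constant valuation,
\[
W(\omega)=\prod_{j=1}^mw_j^{j-1}\prod_{0\le i<j\le m}(1-U_{ij}),
\]
where $U_{ij}$ depends only on the part of $\omega$ between times $i$ and $j$, is invariant under translations, vanishes if $j=i+1$, and satisfies
\begin{equation}\label{e:U}
0\le U_{ij}\le\min\bigl(1,\ \Delta H(a_j-a_i)\bigr).
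\end{equation}
\end{lemma}

\begin{proof}
Differentiating~\eqref{e:rec} gives
\begin{equation}\label{e:Grec}
G_\ell(a,\cdot)=\mathbf 1_{\{a\}}+\sum_{b\in N[a]}\int_0^1\ell_b\,Q_b(\ell^{a,u})\,G_{\ell^{a,u}}(b,\cdot)\,du.
\end{equation}
After $m$ iterations we obtain the walks of length less than $m$, plus a remainder. The remainder has only monomials of degree at least~$m$, and its coefficients lie between $0$ and those of~$G_\ell$. It therefore tends to~$0$.

For $j\ge i+2$ define $U_{ij}=1-w_j^i/w_j^{i+1}$. The product formula telescopes. With $\ell=\lambda^{[i+1,j)}\le\lambda$,
\[
1-U_{ij}=u_i^{\mathbf 1[a_j\in N[a_i]]}\;\frac{Q_{a_j}(\ell^{a_i,u_i})}{Q_{a_j}(\ell)}\in[0,1].
\]
The series $\log Q_{a_j}$ has non-negative coefficients, and only its monomials containing a letter of $N[a_i]$ are affected by the factor~$u_i$. Hence
\[
\log Q_{a_j}(\ell)-\log Q_{a_j}(\ell^{a_i,u_i})\le\sum_{b\in N[a_i]}\ell_b\,\partial_b\log Q_{a_j}(\ell)\le\sum_{b\in N[a_i]}(G-\delta)(b-a_j).
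\]
Adding the indicator of $a_j\in N[a_i]$ gives $U_{ij}\le\sum_{b\in N[a_i]}G(b-a_j)=\Delta H(a_j-a_i)$.
\end{proof}

The total weight of the one-step walks from $0$ to $x$ is
\[
z(x)=\mathbf 1_{N[0]}(x)\int_0^1\lambda\,Q_x(\lambda^{0,u})\,du.
\]
This function is even. By monotonicity, \eqref{e:rec} and~\eqref{e:Grec},
\begin{equation}\label{e:z}
\lambda\Delta D\le z\le\lambda Q\Delta D,\qquad\hat z(0)=\log Q,\qquad G\le\delta+z*G.
\end{equation}

The next lemma is the only place where the hypothesis $d>6$ is used.

\begin{lemma}\label{l:rw}
We have $\Delta D^{*2}\le\delta+3/\Delta$. If $\lambda\le\lambda_*$, then for every~$k$, averaging over~$l$,
\[
\Delta\av{|\hat D(l)|^2g(l+k)^3}\le C,\qquad\Delta\av{|\hat D(l)|^3g(l+k)^3}\le C\beta.
\]
\end{lemma}

\begin{proof}
Two distinct sets $N[a]$ and $N[b]$ share at most three letters, which is the first claim. It follows that $\av{\hat D^2}=1/\Delta$ and $\av{\hat D^4}=\sum_xD^{*2}(x)^2\le4/\Delta^2$. Hence $\Delta\av{|\hat D|^3}\le C\beta$. Since $|\hat D|\le1$ and $g^3\le8+g^3\mathbf 1_{\hat D>1/2}$, it remains to prove that $\Delta\av{g^3\mathbf 1_{\hat D>1/2}}\le C/\Delta$.

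The frequency $l=0$ contributes $\Delta\chi^3/V\le1/\Delta$. For $l\ne0$, let $\bar l\in[-\pi,\pi]^7$ consist of the first seven coordinates of~$l$. Then
\[
\sigma(l)=\frac2\Delta\sum_i(1-\cos l_i)\ge\frac c\Delta\bigl(|\bar l|^2+L^{-2}\bigr).
\]
The average of $(|\bar l|^2+L^{-2})^{-3}$ over $\bar l$ is at most~$C$, because $7>6$. The condition $\hat D(l)>1/2$ forces $\sum_{i>7}\cos l_i>n/2-8$. This event is independent of~$\bar l$, and has probability at most $Ce^{-cn}$ by Hoeffding's inequality. The non-zero frequencies thus contribute at most $C\Delta^4e^{-cn}\le C/\Delta$.
\end{proof}

For a function $f$ on $\Gamma_L$, put $f_k(x)=(1-\cos k\cdot x)f(x)$. Then $\|D_k\|_1=\sigma(k)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cos}
1-\cos(y_1+\dots+y_q)\le q\sum_i(1-\cos y_i).
\end{equation}
In particular $H_k\le2(D_k*G+D*G_k)$.

Positive definiteness gives $\hat G>0$. We may thus define even functions $J$ and $\Pi$, and a number $b(\lambda)$, by
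\[
\hat G=\frac1{1-\hat J},\qquad\Pi=J-z,\qquad b(\lambda)=\|\Pi\|_1+\max_{k\ne0}\frac{\|\Pi_k\|_1}{\sigma(k)}.
\]
The group is finite, so $b$ is continuous on $(0,\rho)$ and tends to $0$ as $\lambda\to0$.

\begin{lemma}\label{l:conseq}
Assume that $\lambda\le\lambda_*$ and $b(\lambda)\le1/32$. Then $Q\le e^2$, $\lambda\Delta\le2$, $z\le CD$ and $\hat G\asymp g$. If $\lambda\Delta<1/16$, then $\chi\le2$. Furthermore $G-\delta\le CH$, and
\begin{gather}
\Delta D^{*3}*G^{*3}\le C\beta,\qquad\Delta D^{*2}*G^{*3}\le\delta+C\beta,\qquad\Delta D*G^{*3}\le C,\label{e:tri}\\
\Delta D^{*2}*G*G_k\le C\sigma(k),\qquad\Delta D^{*3}*G*G_k\le C\beta\sigma(k).\label{e:wtri}
\end{gather}
\end{lemma}

Since $G\ge\delta$, the bounds~\eqref{e:tri} also hold with lower powers of~$G$.

\begin{proof}
We have $\hat J(0)=1-1/\chi$, hence $\hat z(0)\le2$. By~\eqref{e:z} we obtain $Q\le e^2$, $\lambda\Delta\le2$, $z\le CD$ and $G-\delta\le CH$. Thus $\|J_k\|_1\le C\sigma(k)$. Now
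\[
1/\hat G(k)=1/\chi+\sum_xJ_k(x),
\]
which shows that $\hat G\ge cg$. If $\lambda\Delta\ge1/16$, then $\sum_xJ_k(x)\ge(\frac1{16}-\frac1{32})\sigma(k)$, so $\hat G\le Cg$. Otherwise $\hat J(0)\le e^2/16+1/32<1/2$. Then $\hat G\le\chi\le2$, and $\hat G\le Cg$ because $g\ge1/3$.

The first bound in~\eqref{e:tri} follows from Lemma~\ref{l:rw} by Fourier inversion. The other two follow in turn from $G^{*3}\le\delta+CD*G^{*3}$, together with $\Delta D^{*2}\le\delta+3/\Delta$ and $\Delta D\le1$.

For~\eqref{e:wtri} we argue as in~\cite[Ch.~5]{Sla}. Write $A=1-\hat J(l)$ and $A_\pm=1-\hat J(l\pm k)=A+\xi\pm\eta$, where
\[
\xi=\sum_xJ_k(x)\cos(l\cdot x),\qquad\eta=\sum_xJ(x)\sin(l\cdot x)\sin(k\cdot x).
\]
Then $|\xi|\le C\sigma(k)$. By the Cauchy--Schwarz inequality, $\eta^2\le C\sigma(k)\sigma(l)\le C\sigma(k)A$. Since
\[
\widehat{G_k}(l)=\frac1A-\frac1{2A_+}-\frac1{2A_-}=\frac{\xi(A_++A_-)/2-\eta^2}{A\,A_+A_-},
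\]
we get $\hat G(l)\,|\widehat{G_k}(l)|\le C\sigma(k)\bigl(g(l)^3+g(l+k)^3+g(l-k)^3\bigr)$. Lemma~\ref{l:rw} now gives~\eqref{e:wtri}.
\end{proof}

\begin{lemma}\label{l:lace}
If $\lambda\le\lambda_*$ and $b(\lambda)\le1/32$, then $b(\lambda)\le C\beta$.
\end{lemma}

\begin{proof}
\emph{First part: the expansion.}\quad We use the algebraic identity of Brydges and Spencer~\cite{BS}, \cite[Ch.~3]{Sla}. For any numbers $U_{ij}$, let $K_{[h,m]}=\prod_{h\le i<j\le m}(1-U_{ij})$. Then, for $m\ge1$,
\[
K_{[0,m]}=K_{[1,m]}+\sum_{h=1}^m\Lambda_hK_{[h,m]},\qquad\Lambda_h=\sum_{\mathcal L}\ \prod_{ij\in\mathcal L}(-U_{ij})\prod_{ij\in\mathcal C(\mathcal L)}(1-U_{ij}).
\]
The last sum is over the \emph{laces} $\mathcal L=\{i_1j_1,\dots,i_qj_q\}$ on $[0,h]$. For $q=1$ the only lace is $\{0h\}$. For $q\ge2$ the condition is
\[
0=i_1<i_2<j_1\le i_3<j_2\le\dots\le i_q<j_{q-1}<j_q=h.
\]
These points cut $[0,h]$ into $2q-1$ intervals. The set $\mathcal C(\mathcal L)$ consists of edges of $[0,h]$. It contains every edge outside $\mathcal L$ that lies within one of the intervals.

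Let $\Pi^{(q)}(x)\ge0$ be the sum, over the walks from $0$ to~$x$, of $\prod_jw_j^{j-1}$ times the absolute value of the part of $\Lambda_{|\omega|}$ due to laces with $q$ edges. We prove below that $\sum_q\|\Pi^{(q)}\|_1<\infty$. The identity and Lemma~\ref{l:walk} then give
\[
G=\delta+z*G+\sum_{q\ge1}(-1)^q\,\Pi^{(q)}*G,
\]
so that $\Pi=\sum_q(-1)^q\Pi^{(q)}$.

\emph{Second part: one edge.}\quad Since $U_{01}=0$, only walks with at least two steps contribute. Use~\eqref{e:U}, and keep only the factors $1-U_{ij}$ with $i\ge2$. This gives $\Pi^{(1)}(x)\le C\Delta H(x)\,(D*H)(x)$. By~\eqref{e:tri}, $\|\Pi^{(1)}\|_1\le C\beta$. Since $D_k(0)=0$, the bounds \eqref{e:tri} and~\eqref{e:wtri} also give
\[
\|\Pi^{(1)}_k\|_1\le C\Delta\bigl(D_k*D^{*2}*G^{*2}+D^{*3}*G*G_k\bigr)(0)\le C\beta\sigma(k).
\]

\emph{Third part: ladders.}\quad Let $q\ge2$. Use~\eqref{e:U} on the lace, and keep only the factors $1-U_{ij}$ inside the intervals. The walks on an interval sum to at most~$G$, and to at most $CH$ if the interval is required to have positive length. Let $x_h$ and $y_h$ be the positions at times $i_{h+1}$ and~$j_h$. Then
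\begin{multline*}
\Pi^{(q)}(x)\le C^q\sum\bigl[H(x_1)\,\Delta H(y_1)\bigr]\ \prod_{h=1}^{q-1}H(y_h-x_h)\\
\times\prod_{h=2}^{q-1}\bigl[G(x_h-y_{h-1})\,\Delta H(y_h-x_{h-1})\bigr]\ \bigl[H(x-y_{q-1})\,\Delta H(x-x_{q-1})\bigr].
\end{multline*}
We call the $q$ brackets \emph{cells}. Sum over all the variables, including~$x$, with the differences $r_h=y_h-x_h$ held fixed. The two end cells become $F_0(r_1)$ and $F_0(r_{q-1})$, and cell $h$ becomes $F(r_{h-1}+r_h)$, where
\[
F_0=\Delta H*H,\qquad F=\Delta G*H.
\]
By~\eqref{e:tri}, we have $F_0\le C$, $F\le C$, $H\le C\beta^2$ and $H*F\le\delta+C\beta$. Define
\[
R_1(r)=F_0(r)H(r),\qquad R_{h+1}(r)=H(r)\sum_{v}R_h(v)F(v+r),
\]
and use the norm $\|R\|=\beta^{-1}|R(0)|+\sum_{r\ne0}|R(r)|$. Then $\|R_1\|\le C\beta$ by~\eqref{e:tri}, and
\[
\|R_{h+1}\|\le\sum_vR_h(v)\,(H*F)(v)+C\beta\|R_h\|_1\le C\beta\|R_h\|.
\]
Consequently
\begin{equation}\label{e:R}
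\|R_h\|_1\le(C\beta)^h,\qquad\Delta\|R_h\|_\infty\le C(C\beta)^{h-1}.
\end{equation}
It follows that $\|\Pi^{(q)}\|_1\le C^q\|R_{q-1}\|_1\|F_0\|_\infty\le(C\beta)^{q-1}$.

\emph{Fourth part: weighted ladders.}\quad The path $0,y_1,x_2,y_3,\dots,x$ uses one line of each cell. By~\eqref{e:cos}, $\|\Pi_k^{(q)}\|_1$ is at most $q$ times a sum of $q$ ladders, each having one line of one cell weighted by $1-\cos$.

A weighted end cell gives $\Delta H*H_k$. By \eqref{e:tri} and~\eqref{e:wtri},
\[
\Delta H*H_k\le2\Delta\bigl(D_k*D*G^{*2}+D^{*2}*G*G_k\bigr)\le C\sigma(k).
\]
Such a ladder is at most $C^q\sigma(k)\|R_{q-1}\|_1$.

A weighted inner cell gives $\Delta G_k*H$ or $\Delta G*H_k$. The first is at most $C\sigma(k)$, because $G_k\le CH_k$. For the second, we have
\[
G*H_k\le H_k+CH*H_k,\qquad H_k\le2D_k+CD_k*H+CH*H_k.
\]
So both are at most $2\Delta D_k+C\sigma(k)$. If the weighted cell has index~$h$, with $2\le h\le q-1$, the ladder is at most
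\[
C^q\sigma(k)\bigl(\Delta\|R_{h-1}\|_\infty+\|R_{h-1}\|_1\bigr)\|R_{q-h}\|_1\le C^q\beta^{q-2}\sigma(k),
\]
by~\eqref{e:R}. This case requires $q\ge3$.

Altogether, $\|\Pi^{(q)}\|_1+\|\Pi^{(q)}_k\|_1/\sigma(k)\le q^2C^q\beta^{\max(1,q-2)}$ for all $q\ge1$. Summing over $q$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ir}]
For $n_0$ large, the constant $C\beta$ of Lemma~\ref{l:lace} is less than $1/32$. On $(0,\lambda_*]$, the continuous function $b$ starts from $0$ and avoids the interval $(C\beta,1/32]$. It therefore stays below $1/32$, and Lemma~\ref{l:conseq} applies throughout. The last claim of the theorem holds because $\chi_*>2$.
\end{proof}

\section{The singularity of the growth series}\label{s:sing}

\subsection{Finite grids}

\begin{proposition}\label{p:chi}
On a finite grid, $\chi'+\chi^2\le\chi^3$ for all $\lambda<\rho$, and
\begin{equation}\label{e:diff}
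\chi'+\chi^2\ge(1-C\beta)\chi^3\qquad\text{for }\lambda\le\lambda_*.
\end{equation}
Consequently, for every $\epsilon>0$,
\begin{equation}\label{e:chi}
(\chi_*^{-2}+2\epsilon)^{-1/2}\le\chi(\lambda_*e^{-\epsilon})\le\max\bigl(2,\sqrt{2/\epsilon}\,\bigr).
\end{equation}
\end{proposition}

\begin{proof}
In this proof $\omega$ starts at~$0$, so that $\chi=\sum_\omega W(\omega)$. If $\omega$ ends at~$a$, put $\chi(\omega)=\sum_bG_{\lambda^\omega}(a,b)\le\chi$. By~\eqref{e:concat},
\[
\sum_{\tilde\omega}W(\omega\tilde\omega)=W(\omega)\chi(\omega).
\]
Let $\omega_j$ consist of the first $j$ steps of~$\omega$. The definitions give $(\log w_j^0)'=\chi(\omega_j)$, hence
\begin{equation}\label{e:dW}
(\log W(\omega))'=\sum_{j=1}^{|\omega|}\chi(\omega_j)\le|\omega|\,\chi.
\end{equation}
Sum over $\omega$, cutting it at time~$j$. This gives $\chi'=\sum_{|\omega|\ge1}W(\omega)\chi(\omega)^2$. Adding the walk of length~$0$, we obtain
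\[
\chi'+\chi^2=\sum_\omega W(\omega)\chi(\omega)^2,
\]
which is at most $\chi^3$.

For the lower bound, Lemma~\ref{l:walk} gives
\[
W(\omega\tilde\omega)\ge W(\omega)W(\tilde\omega)\Bigl(1-\sum_{i<|\omega|<j}U_{ij}\Bigr).
\]
In the subtracted term, use~\eqref{e:U}, and cut the walks at times $i$ and $j$ by~\eqref{e:concat}. By Theorem~\ref{t:ir},
\[
\sum_\omega W(\omega)\chi(\omega)\ge\chi^2-\chi^2\Delta\bigl((G-\delta)*(G-\delta)*H\bigr)(0)\ge(1-C\beta)\chi^2.
\]
The Cauchy--Schwarz inequality yields~\eqref{e:diff}.

Finally, $-(\chi^{-2})'=2\chi'/\chi^3$ is always at most~$2$. It is at least $1/2$ when $\lambda\le\lambda_*$ and $\chi\ge2$. Integration gives~\eqref{e:chi}.
\end{proof}

We shall repeatedly use the identity
\begin{equation}\label{e:laplace}
\EE e^{-\epsilon|p|}=\frac{P(\lambda e^{-\epsilon})}{P(\lambda)}=\exp\Bigl(-\int_0^\epsilon\chi(\lambda e^{-w})\,dw\Bigr).
\end{equation}

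The next result locates the root of the M\"obius polynomial.

\begin{proposition}\label{p:root}
The number $\epsilon_*=\log(\rho/\lambda_*)$ satisfies $\frac12\chi_*^{-2}\le\epsilon_*\le C\chi_*^{-2}\log V$.
\end{proposition}

\begin{proof}
The lower bound follows by integrating $-(\chi^{-2})'\le2$ from $\lambda_*$ to~$\rho$.

Since $VP=-\mu'/\mu$, we have $Vp_j=\sum_i\rho_i^{-j}$, where the $\rho_i$ are the roots of~$\mu$. There are at most $V$ roots, so $p_j\le\rho^{-j}$. Hence $P'(\rho e^{-w})\le\sum_jje^{-jw}\le w^{-2}$ for $w>0$.

At $\lambda_*$, inequality~\eqref{e:diff} gives $\EE|p|^2/\EE|p|\ge\chi_*^2/2$. By Jensen's inequality for the size-biased law,
\[
P'(\lambda_*e^w)\ge P(\lambda_*)\,\chi_*\exp(w\chi_*^2/2).
\]
Compare the two bounds at $w=\epsilon_*/2$, using $P(\lambda_*)\ge\lambda_*\ge1/(16\Delta)$. If $\epsilon_*\ge\chi_*^{-2}$, we get $\exp(\epsilon_*\chi_*^2/4)\le64\Delta\chi_*^3\le64V$.
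\end{proof}

We also need to know that the first $t$ levels of a pyramid rarely contain many more than $t^2$ pieces.

\begin{lemma}\label{l:exp}
Let $t\ge1$ be an integer and $\theta_t=1/(2e^3t^2)$. At $\lambda=\lambda_*$,
\[
\log\EE\exp\bigl(\theta_t|p|_{\le t}\bigr)\le1/t.
\]
In particular $\EE|p|_{\le t}\le2e^3t$.
\end{lemma}

\begin{proof}
For a positive valuation $\ell\le\lambda_*$, let $S_j(\ell,a)$ be the sum of $W_\ell$ over the walks from $a$ of length less than~$j$. Take $\epsilon=1/(2t^2)$. By~\eqref{e:chi}, we have $\chi(\lambda_*e^{-\epsilon})\le2t$ and $\int_0^\epsilon\chi(\lambda_*e^{-w})\,dw\le2/t$. By~\eqref{e:dW}, raising $\lambda$ from $\lambda_*e^{-\epsilon}$ to $\lambda_*$ multiplies the weight of a walk of length less than $t$ by at most~$e^2$. Therefore $S_j(\ell,a)\le2e^2t$ for $j\le t$.

Let $\psi_j(\ell,a)$ be the logarithm of the mean of $\exp(\theta_t|p|_{\le j})$, for the Boltzmann pyramid with base $a$ and valuation~$\ell$. For $x\in\M_{N[a]}$ we have $|ax|_{\le j}=1+|x|_{\le j-1}$. Thus~\eqref{e:poisson} gives
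\[
\psi_j(\ell,a)\le\theta_t+\sum_{b\in N[a]}\int_0^1\ell_bQ_b(\ell^{a,u})\bigl(e^{\psi_{j-1}(\ell^{a,u},b)}-1\bigr)\,du.
\]
We claim that
\begin{itemize}
\item[(\dag)] $\psi_j\le\theta_t(1+1/t)^jS_j\le1/t$ for $0\le j\le t$.
\end{itemize}
The second inequality follows from the choice of~$\theta_t$. The first holds for $j=0$. If (\dag) holds for $j-1$, then $e^{\psi_{j-1}}-1\le(1+1/t)\psi_{j-1}$. Since
\[
S_j(\ell,a)=1+\sum_{b\in N[a]}\int_0^1\ell_bQ_b(\ell^{a,u})\,S_{j-1}(\ell^{a,u},b)\,du,
\]
the first inequality follows for~$j$. This proves (\dag). The last assertion of the lemma is Jensen's inequality.
\end{proof}

\subsection{Infinite grids}

\begin{theorem}\label{t:main}
Let $d\ge7$ and $n\ge\max(d,n_0)$. On the grid $\ZZ^d\times(\ZZ/3\ZZ)^{n-d}$, let $\lambda_c$ be the radius of convergence of $P(\lambda)=\sum_jp_j\lambda^j$.
\begin{enumerate}
\item The value $P(\lambda_c)$ is finite. For $\lambda=\lambda_ce^{-\epsilon}$ with $0<\epsilon\le1/2$,
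\[
\frac1{\sqrt{2\epsilon}}\le\chi(\lambda)\le\frac2{\sqrt{2\epsilon}},\qquad\sqrt{2\epsilon}\le\log\frac{P(\lambda_c)}{P(\lambda)}\le2\sqrt{2\epsilon},\qquad\hat G(k)\asymp\frac1{\sqrt\epsilon+\sigma(k)}.
\]
\item At $\lambda=\lambda_c$, for all integers $j,t\ge1$,
\[
\PP(|p|\ge j)\asymp j^{-1/2},\qquad\PP(\tau(p)\ge t)\asymp t^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1.\quad By Theorem~\ref{t:ir}, the number $\lambda_*$ of $\Gamma_L$ lies in $[1/(16\Delta),2/\Delta]$. Let it converge to $\lambda_\infty$ along a sequence $L\to\infty$.

The pyramids with base $0$ and $j$ pieces are the same on $\Gamma_L$ and on $\Gamma$ once $L>2j+1$. On $\Gamma_L$ we have $P(\lambda_*)\le e^2\lambda_*$. By dominated convergence, for each $\lambda<\lambda_\infty$, the quantities $P$, $\chi$ and $\hat G$ of $\Gamma_L$ converge to those of~$\Gamma$. For $\hat G$ this is along any sequence of frequencies converging to~$k$. In the limit, $P(\lambda)\le e^2\lambda$.

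Since $\chi_*\to\infty$, the bounds~\eqref{e:chi} pass to the limit and give the stated bounds on $\chi(\lambda_\infty e^{-\epsilon})$. Thus $P'$ diverges at $\lambda_\infty$, and $\lambda_\infty=\lambda_c$. The bounds on $P$ follow from~\eqref{e:laplace}, and those on $\hat G$ from Theorem~\ref{t:ir}.

2.\quad \emph{Sizes.} By point 1, $\EE\min(1,\epsilon|p|)\asymp1-\EE e^{-\epsilon|p|}\asymp\sqrt\epsilon$ for $\epsilon\le1/2$. Taking $\epsilon=1/(2j)$ gives $\PP(|p|\ge j)\le C/\sqrt j$. It follows that
\[
c\sqrt\epsilon\le\epsilon\sum_{i\le j}\PP(|p|\ge i)+\PP(|p|\ge j)\le C\epsilon\sqrt j+\PP(|p|\ge j).
\]
Taking for $\epsilon$ a small constant times $1/j$ gives the lower bound.

\emph{Heights, lower bound.} Lemma~\ref{l:exp} and Fatou's lemma give $\EE|p|_{\le t}\le Ct$ on~$\Gamma$. For a large constant~$A$,
\[
\PP(\tau>t)\ge\PP(|p|\ge At^2)-\PP(|p|_{\le t}\ge At^2)\ge\Bigl(\frac c{\sqrt A}-\frac CA\Bigr)\frac1t\ge\frac ct.
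\]

\emph{Heights, upper bound.} Put $v(t)=\PP(\tau\ge t)$, and let $\eta>0$. Suppose that $\tau\ge3t$ and $|p|<\eta t^2$. Then some level $j\in(t,2t]$ has fewer than $\eta t$ pieces. Take the first such level. One of its pieces lies on a longest chain, so its cone has height at least~$t$. The choice of $j$ depends only on the first $j$ levels, so Lemma~\ref{l:memory} gives
\[
v(3t)\le\frac C{t\sqrt\eta}+\eta t\,v(t)^2.
\]
Take $\eta=A^{-4/3}$, with $A$ a large constant. If $v(t)\le A/t$, then $v(3t)\le(C+1)A^{2/3}/t\le A/(3t)$. Induction along the powers of $3$ and monotonicity complete the proof.
\end{proof}

In the language of the hard-core gas, the theorem has the following form.

\begin{corollary}\label{c:gas}
For $\epsilon>0$, the pressure $\phi(\epsilon)=\lim_{L\to\infty}V^{-1}\log\mu(\lambda_ce^{-\epsilon})$ exists. It has a finite limit $\phi(0)$ as $\epsilon\to0$, and for $\epsilon\le1/2$,
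\[
\phi(0)+P(\lambda_c)\,\epsilon-\phi(\epsilon)\asymp P(\lambda_c)\,\epsilon^{3/2}.
\]
\end{corollary}

\begin{proof}
By~\eqref{e:log} with $B=\Sigma$, we have $V^{-1}\log\mu(\lambda)=-\sum_jp_j\lambda^j/j$. We showed above that every limit point of $\lambda_*$ equals $\lambda_c$, so dominated convergence applies. Hence $d\phi/d\epsilon=P(\lambda_ce^{-\epsilon})$, and we integrate the bounds of Theorem~\ref{t:main}.
\end{proof}

\section{The speedup}\label{s:speed}

\begin{theorem}\label{t:speed}
Let $d\ge7$, $n\ge\max(d,n_0)$ and $L\ge3$. The speedup of the trace monoid with dependence graph $(\ZZ/L\ZZ)^d\times(\ZZ/3\ZZ)^{n-d}$ satisfies
\[
c\,\Delta^{-2/3}\,\frac{V^{1/3}}{\log V}\le s\le C\,\Delta^{4/3}\,V^{1/3}(\log V)^2.
\]
\end{theorem}

Since $\Delta\le C\log V$, this gives $s=V^{1/3+o(1)}$ uniformly over these graphs.

The uniform measure corresponds to the weight~$\rho$, which lies beyond the range of Section~\ref{s:ir}. We therefore work at $\lambda=\lambda_*$ throughout this section, and compare the two weights by exponential tilting. Put
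\[
\Xi_T(\theta)=\sum_{x:\,\tau(x)=T}\lambda_*^{|x|}e^{\theta|x|}.
\]
We have $\nu(Y_T=x)\le\rho^{|x|}=\lambda_*^{|x|}e^{\epsilon_*|x|}$. So the $\nu$-mean of $\exp((\theta-\epsilon_*)|Y_T|)$ is at most $\Xi_T(\theta)$. By Jensen's inequality, for every real~$\theta$,
\begin{equation}\label{e:compare}
(\theta-\epsilon_*)\,s\le\liminf_{T\to\infty}\frac1T\log\Xi_T(\theta).
\end{equation}

We first establish three lemmas. The first gives the lower bound.

\begin{lemma}\label{l:lower}
We have $s\ge1/(\epsilon_*\chi_*)$.
\end{lemma}

\begin{proof}
Let $m_j=\EE|\gamma_{j+1}(p)|$, so that $\sum_{j\ge0}m_j=\chi_*$. A piece of level $i+j+1$ has level $j+1$ in the cone of some piece of level $i+1$. Lemma~\ref{l:memory} therefore gives $m_{i+j}\le m_im_j$. By Fekete's lemma, $\alpha=\lim m_j^{1/j}$ exists and $m_j\ge\alpha^j$. Summing over $j$ gives $\alpha\le1-1/\chi_*$.

A trace of height $T$ has a piece whose cone has height~$T$. By the pointing bijection,
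\[
\Xi_T(0)\le Z\,V P\;\PP(\tau(p)=T)\le Z\,VP\,m_{T-1}.
\]
Now~\eqref{e:compare} at $\theta=0$ gives $-\epsilon_*s\le\log\alpha\le-1/\chi_*$.
\end{proof}

The upper bound comes from a saturation effect. A set $B$ of letters supports on average only $O(\sqrt{V|B|})$ pieces, whatever its shape.

\begin{lemma}\label{l:sat}
For every $B\subseteq\Sigma$, we have $\displaystyle\sum_{p\in\Py_B}\frac{|p|}{|p|_B}\,\lambda_*^{|p|}\le CP\sqrt{V|B|}$.
\end{lemma}

\begin{proof}
Differentiate the second equality of~\eqref{e:log} along the constant valuations. This shows that our sum is the total weight of the pyramids, with any base, that contain a letter of~$B$. Among the $V$ translates of a pyramid~$p$, at most $\min(V,|p||B|)$ contain such a letter. With $\epsilon=|B|/V\le1$, the sum is thus at most
\[
VP\,\EE\min(1,\epsilon|p|)\le2VP\bigl(1-\EE e^{-\epsilon|p|}\bigr)\le CVP\sqrt\epsilon,
\]
by \eqref{e:laplace} and~\eqref{e:chi}.
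\end{proof}

Choose a constant $C_1$ such that $\theta=C_1\chi_*^{-2}\log V$ is at least $4\epsilon_*$; this is possible by Proposition~\ref{p:root}. Let $t$ be the largest integer with $\theta_t\ge(2+\log V)\theta$. For $n_0$ large we have $t\ge1$, and
\begin{equation}\label{e:param}
t\asymp\chi_*/\log V,\qquad\theta t\asymp1/\chi_*.
\end{equation}
Let $\mathbf E$ denote expectation for a random trace with law $\lambda_*^{|x|}/Z$. Let $k_j$ be the number of its pieces of level~$j$, and let $\mathcal F_j$ be generated by its first $j$ levels.

\begin{lemma}\label{l:drift}
There is a number $\kappa\le1+C\theta V/t$ such that, for every $j\ge1$,
\[
\log\mathbf E\bigl[e^{\theta(k_{j+1}+\dots+k_{j+t})}\bigm|\mathcal F_j\bigr]\le\tfrac12\theta tk_j+\kappa.
\]
\end{lemma}

\begin{proof}
Given $\mathcal F_j$, the levels above $j$ form a trace of $\M_B$, where $B=N[\gamma_j]$, with law proportional to $\lambda_*^{|x|}$. By~\eqref{e:poisson}, the left-hand side is at most
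\[
\sum_{p\in\Py_B}\frac{\lambda_*^{|p|}}{|p|_B}\bigl(e^{\theta|p|_{\le t}}-1\bigr).
\]

If $\theta|p|_{\le t}\le1$, the last factor is at most $2\theta|p|$. We have $|B|\le\Delta k_j$ and $P\le2e^2/\Delta\le1$. By Lemma~\ref{l:sat}, these pyramids contribute at most
\[
C\theta\sqrt{Vk_j}\le\tfrac12\theta tk_j+C\theta V/t.
\]

If $\theta|p|_{\le t}>1$, the choice of $t$ gives $e^{\theta|p|_{\le t}}\le e^{\theta_t|p|_{\le t}}/(eV)$. By Lemma~\ref{l:exp}, these pyramids contribute at most $|B|P/V\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:speed}]
The lower bound follows from Lemma~\ref{l:lower} and Proposition~\ref{p:root}. For the upper bound, put
\[
X_j=\theta(k_{j+1}+\dots+k_{j+t})-\tfrac12\theta tk_j-\kappa.
\]
This variable is $\mathcal F_{j+t}$-measurable, and $\mathbf E[e^{X_j}\mid\mathcal F_j]\le1$ by Lemma~\ref{l:drift}.

Let $T$ be a multiple of~$t$. For each residue class modulo~$t$, the sum of the $X_j$ with $j\le T$ in that class has exponential mean at most~$1$. H\"older's inequality over the $t$ classes gives
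\[
\mathbf E\exp\Bigl(\frac1t\sum_{j\le T}X_j\Bigr)\le1.
\]
Each $k_i$ with $t<i\le T$ occurs $t$ times in the positive terms of this sum, and $k_1+\dots+k_t\le tV$. Hence
\[
\frac1t\sum_{j\le T}X_j\ge\frac\theta2(k_1+\dots+k_T)-\theta tV-\frac{\kappa T}t.
\]
It follows that
\[
\Xi_T(\theta/2)\le Z\,\mathbf E\,e^{\theta(k_1+\dots+k_T)/2}\le Z\exp(\theta tV+\kappa T/t).
\]
Since $\theta/2-\epsilon_*\ge\theta/4$, inequality~\eqref{e:compare} and the estimates~\eqref{e:param} give
\[
s\le\frac{4\kappa}{\theta t}\le\frac4{\theta t}+\frac{CV}{t^2}\le C\Delta^2\chi_*(\log V)^2.
\]
This is the stated bound, because $\chi_*=V^{1/3}\Delta^{-2/3}$.
\end{proof}

\section{Additional examples}\label{s:ex}

\subsection{Random sequential scheduling}

Draw $M$ independent uniform letters on a finite grid, and multiply them in~$\M$. The expected number of subsequences of length $j$ whose consecutive letters are equal or adjacent is $\binom Mj(\Delta/V)^{j-1}$. For $j=\lceil3\Delta M/V\rceil$, this is at most $V(e/3)^j$, which tends to $0$ as $M\to\infty$.

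The asymptotic ratio of length to height is therefore at least $V/(3\Delta)$. By Theorem~\ref{t:speed}, the uniform measure gives only $V^{1/3+o(1)}$. Choosing uniformly among interleavings and choosing uniformly among traces thus produce amounts of parallelism that differ by a power of the size of the system.

\subsection{Dining philosophers on a grid}

The doubled trace monoid of~\cite[\S6.2]{AJ} is a concurrent system whose states are the cliques of~$\M$. A letter leaves the current clique if it belongs to it. Otherwise it joins the clique, provided that the result is a clique.

Let $\varphi$ be the morphism $a\mapsto a^2$. By induction on the length, the trajectories from the empty clique to a clique $\gamma$ are the traces $\varphi(x)\gamma$. By the formula of~\cite[\S6.2]{AJ}, the uniform measure of the doubled system gives such a prefix the probability $\rho^{|x|+|\gamma|}$. An infinite trace $\varphi(\xi)$ has the prefix $\varphi(x)\gamma$ exactly when $\xi$ has the prefix $x\gamma$. So this uniform measure is the image of $\nu$ under~$\varphi$.

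The morphism $\varphi$ repeats each level twice, and hence preserves the speedup. Theorem~\ref{t:speed} therefore holds for $V$ philosophers seated at the vertices of a finite grid.

\subsection{Directed animals}

A \emph{directed animal} is a finite subset of $\ZZ^d\times\mathbb N$ that contains the origin, and in which every site can be reached from the origin by steps $(\pm e_i,1)$ within the subset. Let $A(y)$ count directed animals by their number of sites.

Reading the last coordinate as a level identifies these animals with the pyramids of $\ZZ^d$ with base $0$ in which no piece covers a piece with the same label. Every pyramid is obtained from exactly one of these by replacing each piece with a non-empty stack. This gives the classical identity $P(\lambda)=A(\lambda/(1-\lambda))$; see~\cite{Dhar,Vie}.

For $d\ge n_0$, Theorem~\ref{t:main} now shows that $A$ has radius of convergence $y_c=\lambda_c/(1-\lambda_c)$, that $A(y_c)<\infty$, and that for $y_c/2\le y<y_c$,
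\[
1-A(y)/A(y_c)\asymp\sqrt{1-y/y_c}\,.
\]
This is the mean-field behaviour predicted in~\cite{DL,Car}.

\end{document}
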